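\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbf T}
\newcommand{\A}{\mathcal A}
\newcommand{\Lam}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\newtheorem*{theorem}{\sc Theorem}
\newtheorem*{corollary}{\sc Corollary}
\newtheorem*{proposition}{\sc Proposition}
\newtheorem*{lemma}{\sc Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{\sc Definition}

\begin{document}

\title[Time changes over Aubry--Mather sets]
{Time changes over Aubry--Mather sets: short proofs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fayad showed that the effect of a time change on the lamination over an
Aubry--Mather set is governed by the orbits of gaps. For a hyperbolic set
with one such orbit, every $C^1$ time change is conjugate to a constant
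suspension. With two orbits in general position, there are weak mixing
time changes arbitrarily close to the trivial one. We give short proofs of
both statements. In the second, the theorems of Katok--Stepin and Veech on
step cocycles are replaced by one elementary inequality, valid for all
irrational rotation numbers. A separate argument shows that general
position is unnecessary: whenever there are two orbits of gaps, the generic
smooth time change is weak mixing.
\end{abstract}

\section{Introduction.}

A flow on an invariant torus of a nearly integrable Hamiltonian system
responds to a change of speed according to the arithmetic of its frequency.
Diophantine linear flows remain linearizable, by Kolmogorov's theorem,
whereas Liouville ones generically become weak mixing. In two degrees of
freedom, a torus may also break up into a lamination over an Aubry--Mather
Cantor set. Fayad \cite{F} found that the outcome then depends on the
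\emph{holes} of the Cantor set, that is, on its orbits of gaps. A hyperbolic
set with one hole is rigid under time change (Theorem \ref{one}), while two
holes in general position allow weak mixing (Theorem \ref{two}).

The second theorem leads to the equation
\begin{equation}\label{step}
w(x+\alpha)=e\big(\lambda+\sigma\one_{[0,\beta)}(x)\big)\,w(x),
\qquad e(t):=e^{2\pi it},
\end{equation}
on the circle. The proof in \cite{F} quotes the fact that, in general
position, \eqref{step} has no nonzero measurable solution for any
$\sigma\notin\Z$. For this it refers to Katok and Stepin \cite{KS} when
$\alpha$ has unbounded partial quotients, and to Veech \cite{V} and Merrill
\cite{M} when they are bounded. Guenais and Parreau \cite{GP} later
determined exactly when \eqref{step} can be solved. Their theorem, and for
bounded partial quotients \cite[Corollary 1]{FLL}, also give weak mixing for
step ceilings.

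None of these results is needed. Eigenvalues form a group, so a rational
$\sigma$ can be replaced by an integer multiple, for which \eqref{step} is
the eigenvalue equation of the rotation. Only irrational $\sigma$ remains,
and this is the easy case: a solution $w$ then satisfies
$$
c\,\|q\beta\|\le \|w(\cdot+q\alpha)-w\|_{L^1}
$$
for some $c>0$ and all denominators $q$ of $\alpha$, which contradicts
general position at once (\S\ref{prooftwo}). The ingredient behind this
inequality is classical. The Denjoy--Koksma bound confines the ergodic sums
of a step function at time $q$ to a few values, a fact used in \cite{CP} to
produce essential values and in \cite{FLL} to prove partial rigidity. We
reprove the bound in the form required.

For the first theorem, \cite{F} combines Fathi's theorem on the dimension of
hyperbolic Aubry--Mather sets, a computation with distributions and the
Gottschalk--Hedlund theorem. We instead write the transfer function as a
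convergent series (\S\ref{proofone}). The method here is not new. It joins
Hecke's observation on intervals of length $k\alpha$ \cite{H} to an expansion
in locally constant functions, as Huang, Jenkinson, Xu and Zhang do for
Lipschitz functions on Sturmian subshifts \cite[Theorem D and \S5]{HJXZ}.
Since we only want a continuous transfer function, a crude estimate suffices.

\medskip
\noindent{\sc Remark 1.} The proofs of Fayad's two theorems and of his
corollary on double covers occupy \S\S\ref{reduction}--\ref{proofcover}.
They use only the standard facts recalled in Section \ref{setting}.

\medskip
\noindent{\sc Remark 2.} It is left open in \cite{F} how often two holes are
in general position. For the existence of weak mixing time changes this turns
out not to matter: any two holes suffice (Theorem \ref{generic}). We know of
no earlier statement of this result. Its proof, in \S\ref{proofgeneric}, uses
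no continued fractions and is not needed in the rest of the paper.

\section{The setting.}\label{setting}

\subsection{}\label{ham}
Let $\T=\R/\Z$. On $M=(\T\times\R)^2$, with the form
$d\theta\wedge dr+ds\wedge du$, consider
$$
\hat H(\theta,r,s,u)=u+\tfrac12r^2+H(\theta,r,s),
$$
where $H$ is a smooth perturbation. Let $X^t$ be its flow on an energy level
$\hat H=\hat H_0$. As $\dot s=1$, the return map $f$ to the section $s=0$ is
the restriction of $X^1$. We assume that $f$ is a twist map on an invariant
annulus.

\subsection{}\label{AM}
An \emph{Aubry--Mather set} $\A$ is a minimal Cantor set of $f$ which
projects injectively to the $\theta$-circle, and on which $f$ preserves the
cyclic order. Its \emph{gaps} are the components of the complement of this
projection. They are permuted by $f$.

We use the following classical description \cite[Chapters 11 and 13]{KH}.
The rotation number $\alpha$ of $\A$ is irrational. There is a continuous
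order preserving surjection $h:\A\to\T$ with $h\circ f=R_\alpha\circ h$,
where $R_\alpha x=x+\alpha$. It identifies the two ends of each gap $G$,
sending them to a point $h(G)$, and makes no other identification. Thus $f$
has a unique invariant probability $\mu$ on $\A$, and $h$ is a measurable
isomorphism from $(\A,f,\mu)$ to the rotation with Lebesgue measure.

For distinct gaps $G,G'$, let $[G,G']$ be the part of $\A$ met when going
from $G$ to $G'$ in the positive direction. This \emph{arc} is open and closed
in $\A$, and $\mu[G,G']=h(G')-h(G)$ mod $1$.

The \emph{lamination} $\Lam=\bigcup_tX^t\A$ is the suspension of $(\A,f)$ with
ceiling $1$. Its invariant probability is denoted by $\nu$.

\subsection{\sl Reparametrizations.}\label{rep}
For a positive function $\phi$ on $M$, the Hamiltonian
$\phi\cdot(\hat H-\hat H_0)$ generates on our energy level the original
vector field multiplied by $\phi$. Let $X^t_\phi$ be the resulting flow on
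$\Lam$. Its unique invariant probability is
$$
\nu_\phi=\frac{\nu}{c_\phi\,\phi},\qquad c_\phi=\int\frac{d\nu}{\phi}.
$$
We say that $\phi$ has \emph{mean value one} if $\int\phi\,d\nu_\phi=1$, which
is the same as $c_\phi=1$.

\subsection{\sl Continuous spectrum.}\label{spectrum}
A flow is \emph{weak mixing} if its measurable eigenfunctions are constant,
and \emph{topologically weak mixing} if its continuous ones are.

The special flow over an ergodic automorphism $T$ under a ceiling $\psi>0$ is
translation in $t$ on the pairs $(x,t)$, modulo $(x,t+\psi(x))\sim(Tx,t)$.
An eigenfunction with eigenvalue $\lambda$ has the form $e(\lambda t)w(x)$.
Hence the flow fails to be weak mixing exactly when
\begin{equation}\label{eigen}
w\circ T=e(\lambda\psi)\,w
\end{equation}
has a nonzero measurable solution for some $\lambda\ne0$ (see \cite{CFS}).
By ergodicity $|w|$ is constant, so one can take $|w|=1$.

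\subsection{\sl Holes.}
Write $\|\cdot\|$ for the distance to $\Z$, and $p_n/q_n$ for the convergents
of $\alpha$. They are irreducible and satisfy
$|\alpha-p_n/q_n|\le q_n^{-2}$, and $q_n,q_{n+1}$ are coprime.

\begin{definition}
A \emph{hole} is an orbit of gaps. Let $G,G'$ be distinct gaps and
$\beta=\mu[G,G']$. They belong to different holes if and only if
$\beta\notin\Z+\alpha\Z$. Their holes are \emph{in general position} if
$\|q_n\beta\|$ does not tend to $0$.
\end{definition}

\subsection{\sl Hyperbolic Aubry--Mather sets.}\label{hyp}
We need one property shared by all uniformly hyperbolic compact invariant
sets \cite[\S6.4]{KH}. There are $\delta,C>0$ and $0<\kappa<1$ such that, for
$x,y\in\A$ and $n\ge0$,
\begin{equation}\label{expansive}
\max_{|j|\le n}d(f^jx,f^jy)\le\delta
\quad\Longrightarrow\quad d(x,y)\le C\kappa^n.
\end{equation}

\section{The results.}

\subsection{}
Throughout, $\A$ is an Aubry--Mather set and $X^t_\phi$ is the reparametrized
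flow on its lamination. Weak mixing refers to $\nu_\phi$. The first three
statements are due to Fayad \cite{F}.

\subsection{}\label{one}
We begin with rigidity.

\begin{theorem}
Suppose that $\A$ is hyperbolic and has one hole. For every positive $\phi$ of
class $C^1$, the flow $X^t_\phi$ is topologically conjugate to the suspension
of $(\A,f)$ with constant ceiling $c_\phi$. In particular it is not
topologically weak mixing, and it is conjugate to the original flow when
$\phi$ has mean value one.
\end{theorem}

\subsection{}\label{two}
From here on, hyperbolicity is not assumed.

\begin{theorem}
Suppose that $\A$ has two holes in general position. Then there are
$\phi\in C^\infty(M,\R_+^*)$, arbitrarily $C^\infty$-close to $1$, for which
$X^t_\phi$ is weak mixing.
\end{theorem}

\subsection{}\label{cover}
Lift the system to the double cover in the variable $\theta$.

\begin{corollary}
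For every Aubry--Mather set, the lifted lamination has weak mixing smooth time
changes arbitrarily $C^\infty$-close to $1$.
\end{corollary}

\subsection{}\label{generic}
Give $C^\infty(M,\R_+^*)$ the topology of convergence of all derivatives on
compact sets. The logarithm identifies it with a Fr\'echet space, so it is a
Baire space.

\begin{theorem}
Suppose that $\A$ has at least two holes. Then the functions $\phi$ for which
$X^t_\phi$ is weak mixing form a dense $G_\delta$ in $C^\infty(M,\R_+^*)$.
\end{theorem}

A hyperbolic Aubry--Mather set therefore admits a weak mixing smooth time
change if and only if it has more than one hole.

\section{Proofs.}

\subsection{\sl Reduction to special flows.}\label{reduction}
The flow $X^t_\phi$ is the special flow over $(\A,f)$ under the return time
$$
\psi_\phi(x)=\int_0^1\frac{dt}{\phi(X^tx)},
\qquad\text{and}\qquad\int\psi_\phi\,d\mu=c_\phi.
$$
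If $\phi$ is $C^1$, then $\psi_\phi$ is Lipschitz.

\begin{lemma}
Let $\phi$ be smooth and positive, and let $g:\A\to\R$ be locally constant.
For small $|\varepsilon|$ there are smooth positive $\phi_\varepsilon$ with
return time $\psi_\phi+\varepsilon g$. They equal $\phi$ off a fixed compact
set, and tend to $\phi$ in $C^\infty$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
The function $g$ has finitely many values $\gamma$. The compact sets
$$K_\gamma=\{X^tx:\ g(x)=\gamma,\ \tfrac13\le t\le\tfrac23\}$$
are disjoint, because the $s$-coordinate of $X^tx$ is $t$. Take a compactly
supported smooth $\zeta$ on $M$, equal to $\gamma$ on each $K_\gamma$. Take a
smooth $\rho$ on $\T$ with integral $1$ and support in $[\frac13,\frac23]$.
Set $1/\phi_\varepsilon=1/\phi+\varepsilon\rho(s)\zeta$.
\end{proof}

\subsection{\sl Proof of Theorem \ref{one}.}\label{proofone}
The gaps are $G_k=f^kG_0$, $k\in\Z$. Let $\PP_n$ be the partition of $\A$ into
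the $2n+1$ arcs cut out by $G_{-n},\dots,G_n$.

\smallskip
\emph{The arcs of $\PP_n$ have diameter $O(\kappa^n)$.} Since $\A$ is a Cantor
set and every gap is eventually used, the arcs of some $\PP_{n_0}$ all have
diameter at most $\delta$. For $|j|\le n$, the map $f^j$ sends each arc of
$\PP_{n+n_0}$ into an arc of $\PP_{n_0}$. Now apply \eqref{expansive}.

\smallskip
\emph{Their centered indicators are coboundaries.} Let $b_k(x)\in[0,1]$ be the
$\mu$-measure of the part of $\A$ going from $G_k$ to $x$. This is a
continuous function on $\A$, and $b_k\circ f=b_{k-1}$. For $j\neq k$,
$$
\one_{[G_j,G_k]}-\mu[G_j,G_k]=b_k-b_j .
$$
The right side equals $\xi-\xi\circ f$, where $\xi=b_{j+1}+\dots+b_k$ if
$j<k$, and $\xi=-(b_{k+1}+\dots+b_j)$ if $k<j$. For an arc of $\PP_n$, this
$\xi$ is bounded by $2n$.

\smallskip
\emph{Conclusion.} Put $\psi=\psi_\phi$. On each arc of $\PP_n$, let $\psi_n$
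be constant and equal to one of the values of $\psi$ there. Then $\psi_0$ is
constant and $\|\psi-\psi_n\|_\infty=O(\kappa^n)$. For $n\ge1$, the function
$d_n=\psi_n-\psi_{n-1}$ is thus a combination of the $2n+1$ indicators of
$\PP_n$ with coefficients $O(\kappa^n)$. Consequently
$$
d_n-\int d_n\,d\mu=\xi_n-\xi_n\circ f,
\qquad \xi_n\in C(\A),\quad\|\xi_n\|_\infty=O(n^2\kappa^n).
$$
The sum $\xi=\sum_{n\ge1}\xi_n$ is continuous and satisfies
$\psi-c_\phi=\xi-\xi\circ f$. The map $(x,t)\mapsto(x,t-\xi(x))$ then
conjugates the special flow under $\psi$ to the one under $c_\phi$. The latter
has the continuous eigenfunction $e(t/c_\phi)$. \qed

\subsection{\sl Proof of Theorem \ref{two}.}\label{prooftwo}
Let $G,G'$ represent two holes in general position. Put $\beta=\mu[G,G']$ and
normalize $h(G)=0$. Lemma \ref{reduction} gives time changes
$\phi_\varepsilon\to1$ with return time $1+\varepsilon\one_{[G,G']}$. Under
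$h$, this becomes the ceiling $1+\varepsilon\chi$ over $R_\alpha$, where
$\chi=\one_{[0,\beta)}$. The next proposition excludes only countably many
$\varepsilon>0$, so it proves the theorem.

\begin{proposition}
Suppose that $\|q_n\beta\|\not\to0$. If $\varepsilon>0$ and
$1/\varepsilon\notin\Q+\alpha\Q$, then the special flow over $R_\alpha$ under
$1+\varepsilon\chi$ is weak mixing.
\end{proposition}

\begin{proof}
Otherwise, by \eqref{eigen}, there are $\lambda\ne0$ and a measurable $w$ of
modulus one with
$$
w(x+\alpha)=e(\lambda+\sigma\chi(x))\,w(x),\qquad\sigma=\lambda\varepsilon.
$$
If $\sigma=l/m$ with $l,m$ integers, then $w^m$ is an eigenfunction of
$R_\alpha$ with eigenvalue $e(m\lambda)$. This gives
$m\lambda\in\Z+\alpha\Z$ and $1/\varepsilon=m\lambda/l\in\Q+\alpha\Q$, which is
excluded. So $\sigma$ is irrational, and there is $c>0$ such that
\begin{equation}\label{separate}
|e(k\sigma)-1|\ge c|k|\qquad\text{for all integers }|k|\le6.
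\end{equation}

Let $p/q$ be a convergent of $\alpha$, and put
$$
N(x)=\sum_{j=0}^{q-1}\chi(x+j\alpha),\qquad
W(x)=\frac{w(x+q\alpha)}{w(x)}=e(q\lambda+\sigma N(x)).
$$
For $0\le j<q$, the points $x+j\alpha$ are within $1/q$ of the equally spaced
points $x+jp/q$. An interval of length $\ell$ therefore contains at most
$q\ell+3$ of them. Applying this to $[0,\beta)$ and its complement, we get
$|N-q\beta|\le3$. Hence \eqref{separate} applies to $k=N(x)-N(y)$ and gives
$$
c\,|N(x)-N(y)|\le|W(x)-W(y)|.
$$
But $N$ is integer valued with mean $q\beta$, so for every $y$
$$
\|q\beta\|\le|q\beta-N(y)|\le\int|N(x)-N(y)|\,dx.
$$
Integrating in $y$, we obtain
$$
c\,\|q\beta\|\le\iint|W(x)-W(y)|\,dx\,dy
\le2\|W-1\|_{L^1}=2\|w(\cdot+q\alpha)-w\|_{L^1}.
$$
Translation is continuous in $L^1$ and $\|q_n\alpha\|\to0$. Thus
$\|q_n\beta\|\to0$, a contradiction.
\end{proof}

\subsection{\sl Proof of Corollary \ref{cover}.}\label{proofcover}
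The map $h$ lifts to a semi-conjugacy between the preimage of $\A$ and a
rotation by some $\bar\alpha$ with $2\bar\alpha=\alpha$ mod $1$. This lift
again identifies only the ends of gaps, so the preimage has all the properties
in \S\ref{AM}. The two lifts of a gap give $\beta=\frac12$. Consecutive
denominators $\bar q_n$ of $\bar\alpha$ are coprime, so infinitely many are
odd, and for these $\|\bar q_n\beta\|=\frac12$. The argument of
\S\ref{prooftwo} now applies. \qed

\subsection{\sl Proof of Theorem \ref{generic}.}\label{proofgeneric}
Choose gaps $G,G'$ in different holes, and put $\beta=\mu[G,G']$ and
$g=\one_{[G,G']}-\beta$. Then $\int g\,d\mu=0$, and $e(g)$ is the constant
$e(-\beta)$, which is not an eigenvalue of $f$. (Exponentiating a centered
indicator in this way is the device of \cite{P}.)

Let $I\subset\R\setminus\{0\}$ be a compact interval, and let
$U\subset L^2(\mu)$ be a closed ball of radius $\frac14$ about a unit vector.
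Denote by $D(I,U)$ the set of positive continuous $\psi$ on $\A$ such that
$w\circ f=e(\lambda\psi)w$ for some $\lambda\in I$ and $w\in U$. This set is
closed in $C(\A,\R_+^*)$, because $I$ is compact, $U$ is weakly compact, and the
equation is linear in $w$. By \S\ref{spectrum} and separability, the ceilings
whose flow is not weak mixing form a countable union of such sets.

\begin{lemma}
The set $D(I,U)$ contains no segment $\{\psi+\varepsilon g:\varepsilon\in J\}$,
where $J$ is a compact interval of positive length.
\end{lemma}

Given this, Lemma \ref{reduction} shows that each closed set
$\{\phi:\psi_\phi\in D(I,U)\}$ has empty interior. Baire's theorem then gives
Theorem \ref{generic}.

\begin{proof}[Proof of the lemma]
Suppose that there is such a segment. In particular $\int\psi\,d\mu>0$. Call
$(\varepsilon,\lambda)\in J\times I$ \emph{admissible} if
$w\circ f=e(\lambda(\psi+\varepsilon g))w$ for some $w\in U$. Given two
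admissible pairs, with solutions $w,w'$, the function $v=w\overline{w'}$
satisfies
\begin{equation}\label{quotient}
v\circ f=e(a\psi+\sigma g)\,v,\qquad
a=\lambda-\lambda',\quad\sigma=\lambda\varepsilon-\lambda'\varepsilon'.
\end{equation}
Its modulus is constant and at most $(5/4)^2$. Since $w,w'\in U$,
$$\textstyle|\int v\,d\mu|\ge1-\frac14-\frac14-\frac1{16}=\frac7{16}.$$

We claim that for every $K\ge1$ there is $\eta_K>0$ such that any two
admissible pairs satisfy
\begin{equation}\label{flat}
|\lambda-\lambda'|\le\eta_K\quad\Longrightarrow\quad
K|\lambda-\lambda'|\le|\varepsilon-\varepsilon'|.
\end{equation}
If not, there is a sequence of counterexamples with $0<a\to0$ and
$|\varepsilon-\varepsilon'|<Ka$. Along it,
$\sigma=a\varepsilon+\lambda'(\varepsilon-\varepsilon')=O(a)$. Let $n$ be the
integer part of $(2a\int\psi\,d\mu)^{-1}$, and write $S_n$ for Birkhoff sums.
Then $n\to\infty$ and $n\sigma$ stays bounded, so the mean ergodic theorem gives
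$$
aS_n\psi+\sigma S_ng=na\,\frac{S_n\psi}n+n\sigma\,\frac{S_ng}n
\longrightarrow\frac12\qquad\text{in }L^2(\mu).
$$
Iterating \eqref{quotient}, we find that $v\circ f^n+v\to0$ in $L^1$. Thus
$\int v\,d\mu\to0$, which is impossible. This proves \eqref{flat}.

Cover $I$ by finitely many compact subintervals $I_i$ of length at most
$\eta_1$. The closed sets $\{\varepsilon\in J:\psi+\varepsilon g\in D(I_i,U)\}$
cover $J$, so one of them contains an open interval $J'$. For
$\varepsilon\in J'$, choose $\lambda(\varepsilon)$ in the corresponding $I_i$
with $(\varepsilon,\lambda(\varepsilon))$ admissible. By \eqref{flat} with
$K=1$, this function is continuous. By \eqref{flat} with $K$ arbitrary, its
derivative is zero everywhere. It is therefore a constant $\lambda\neq0$.

Finally, choose $\varepsilon,\varepsilon'\in J'$ with
$\lambda(\varepsilon-\varepsilon')=1/m$ for a large integer $m$. Then
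\eqref{quotient} gives $v^m\circ f=e(g)v^m=e(-\beta)v^m$ with $v\ne0$. This
makes $e(-\beta)$ an eigenvalue of $f$, a contradiction.
\end{proof}

\end{document}
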